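\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\def\M{{\cal M}}
\def\B{{\cal B}}
\def\T{{\cal T}}
\def\mt{{\tilde m}}
\def\Gt{{\tilde G}}
\def\qt{{\tilde q}}

\title{Determining a layered elastic medium from one component of its response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We recover the density and both Lam\'e parameters of a depth dependent elastic half space from the vertical motion of its surface under a vertical load, or equivalently from pressure measurements in water lying above it. This is an inverse problem for a hyperbolic system with two unknown speeds, with only one entry of the response matrix given. For coefficients with one square integrable derivative, we prove that the plane wave responses in an arbitrarily narrow range of angles determine the medium. If a thin top layer is known, three angles give Lipschitz stability and a convergent reconstruction, and two angles are not enough.
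\end{abstract}

\section{Introduction}

We recover the three parameters of a layered isotropic solid from a single component of surface data. This is the data of a marine survey, or of a land survey with vertical sources and vertical geophones.

The solid fills the half space $z>0$. Its density $\rho$ and Lam\'e parameters $\lambda,\mu$ are positive functions of $z$. Put
\[
\nu=\lambda+2\mu,\qquad a=\rho/\nu,\qquad b=\rho/\mu,
\]
and describe the medium by $m=(\rho,\mu,a)$. Let $v$ be the velocity and $\sigma$ the stress produced by an impulsive vertical load which sweeps along the surface with slowness $p\ge0$. As shown in Section \ref{sec:model}, $y=(v_1,\sigma_{33})$ and $w=(\sigma_{13},v_3)$ solve
\begin{subequations}\label{ibvp}
\begin{align}
&y_z=Aw_t,\qquad w_z=By_t,\qquad z>0,\ t\in\mathbb R,\label{pde}\\
&\sigma_{13}(0,t)=0,\qquad \sigma_{33}(0,t)=-\delta(t),\label{bc}\\
&y=w=0,\qquad t<0,
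\end{align}
\end{subequations}
where
\[
A=\begin{bmatrix}1/\mu&p\\ p&\rho\end{bmatrix},\qquad
B=\begin{bmatrix}\rho-(\nu-\lambda^2/\nu)p^2&p\lambda/\nu\\ p\lambda/\nu&1/\nu\end{bmatrix}.
\]
The data is the vertical displacement of the surface,
\[
G(t;p)=\int_{-\infty}^t v_3(0,s)\,ds ,
\]
and the goal is to find $m$ from $G$.

Fix $\bar p>0$. For $K>1$, let $\M_K$ be the set of locally absolutely continuous media on $[0,\infty)$ with
\[
K^{-1}\le\rho,\lambda,\mu\le K,\qquad \|m'\|_{L^2(0,\infty)}\le K,\qquad a-\bar p^{\,2}\ge K^{-1}.
\]
All slownesses lie in $[0,\bar p]$, so they are precritical. The pressure (P) and shear (S) waves have vertical slownesses and travel times
\[
q_1=\sqrt{a-p^2}<q_2=\sqrt{b-p^2},\qquad \tau_i(z)=\int_0^zq_i .
\]
With $\gamma=\rho-2\mu p^2\ge\rho\lambda/\nu>0$, the downgoing modes are
\begin{equation}\label{modes}
y_1=(p,-\gamma),\quad w_1=q_1(-2\mu p,1),\quad y_2=q_2(1,2\mu p),\quad w_2=-(\gamma,p).
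\end{equation}

The linearization about a homogeneous medium shows the difficulty. The change in $G(t;p)$ is then a sum of three echoes, PP, converted and SS. They come from the depths $t/2q_1$, $t/(q_1+q_2)$ and $t/2q_2$, and they are equally singular. A single trace does not separate them. In the nonlinear problem, the speeds which locate the echoes are unknown as well.

Below, $C$ denotes a constant, a tilde marks the quantities belonging to a second medium $\mt$, and
\[
t_{il}(z)=\tau_i(z)+\tilde\tau_l(z).
\]
We begin with the structure of the solution. Define, from the values at $z=0$,
\begin{equation}\label{c}
G_0=\Big(\frac{\gamma^2}{\rho q_1}+\frac{4\mu^2p^2q_2}{\rho}\Big)^{-1},\qquad
c=G_0\Big(\frac{\gamma}{\sqrt{\rho q_1}},\,-2\mu p\sqrt{q_2/\rho}\Big),
\end{equation}
and put $\alpha_i(z)=c_i/\sqrt{\rho(z)q_i(z)}$.

\begin{theorem}[Well-posedness]\label{thm:well}
There are $\omega,C>0$, depending only on $K$, such that for $m\in\M_K$ the problem \eqref{ibvp} has a unique solution of the form
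\[
(y,w)=\sum_{i=1}^2\alpha_i(z)\,(y_i,w_i)\,\delta(t-\tau_i(z))+r(z,t),
\]
with $r=0$ for $t<\tau_1(z)$ and $\sup_z\int|r(z,t)|^2e^{-2\omega t}dt\le C$. Moreover $G(0;p)=G_0$ and $\int_0^\infty|G_t|^2e^{-2\omega t}dt\le C$.
\end{theorem}

The next result shows that three slownesses suffice once some top layer, however thin, is known.

\begin{theorem}[Stability]\label{thm:stab}
Let $p_1,p_2,p_3$ be distinct and $0<z_0<Z$. If $m,\mt\in\M_K$ agree on $[0,z_0]$, then
\begin{equation}\label{stab}
\|m-\mt\|_{L^2(0,Z)}\le C\sum_{j=1}^3\|(G-\Gt)(\cdot\,;p_j)\|_{L^2(0,\,t_{11}(Z;p_j))},
\end{equation}
where $C$ depends only on $K,Z,z_0$ and the $p_j$.

Suppose instead that the solid continues homogeneously into $z<0$, that a unit impulsive P wave arrives from above, and that $G$ is the time integral of the reflected P amplitude. Then \eqref{stab} holds assuming only $m(0)=\mt(0)$.
\end{theorem}

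Our main result needs no prior knowledge of the medium, and no smallness or monotonicity.

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $I\subset[0,\bar p]$ be an interval of positive length and let $m,\mt\in\M_K$. If $G(t;p)=\Gt(t;p)$ for all $0\le t\le T$ and $p\in I$, then $m=\mt$ on $[0,Z]$, where $2\int_0^Z\sqrt a\,dz=T$.
\end{theorem}

The last result makes Theorem \ref{thm:stab} constructive and shows that the number three cannot be lowered.

\begin{theorem}[Reconstruction]\label{thm:recon}
Let $m\in\M_K$.

(a) Suppose we are given $K$, the values of $m$ on some $[0,z_0]$ with $z_0>0$, and $G(\cdot\,;p_j)$ on $[0,T]$ for three distinct slownesses. If $T>2\tau_1(Z;p_j)$ for each $j$, then $m$ can be found on $[0,Z]$ by solving finitely many contraction mapping problems.

(b) For any $X>0$ and any two slownesses $p_1,p_2$, there are $\epsilon>0$ and a medium $\mt$, in some $\M_{K'}$, with the following properties. It equals $m$ on $[0,X]$ but on no longer interval $[0,X']$, and $\Gt(\cdot\,;p_j)=G(\cdot\,;p_j)$ on $[0,2\tau_1(X;p_j)+\epsilon]$ for $j=1,2$.
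\end{theorem}

Our media are continuous, so buried interfaces are not covered. We also do not know whether the known layer can be dropped from the first part of Theorem \ref{thm:stab}.

The single speed problem of reflection seismology is well understood; see \cite{BB} and, for the energy method, \cite{Symes}. For layered elastic media, the nonlinear results and algorithms known to us either use shear sources or record more than one component. This is so for the reductions to scalar problems in \cite{Blag,Coen,SY} and for the layer stripping schemes in \cite{Clarke,YL}. The inverse scattering series of \cite{ZW} calls for all of the PP, PS, SP and SS responses. Among results for media which are not layered, \cite{BHKU} recovers Taylor series at an interface from the reflection operator, and \cite{Zhai} recovers the three parameters from the full boundary map under a convex foliation condition.

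The closest earlier work is that of Sacks and Symes \cite{SS}. They posed the recovery of all three parameters from single component data and analyzed its linearization, for high frequency perturbations of a layered background. We know of no earlier uniqueness theorem for the nonlinear problem.

Systems with two speeds are harder than scalar ones because a slow pulse generates fast precursors. Belishev, Blagoveshchenskii and Ivanov \cite{BBI,BI} handle this by supplementing the full response matrix with a delay function. Rakesh and Sacks \cite{RS} prove stability without that function, for known speeds and with some coefficients given.

Our starting point is the work of Rakesh, Tang and Lacey \cite{RTL} on a twisted optical fiber. They observed that single speed methods survive when the problem is organized around the fastest front. The unknown coefficient is read on that front, and the field behind it is controlled by its sideways energy, the $L^2$ norm in time at fixed depth. The coefficient is then recovered by a contraction, one layer at a time. We follow this plan.

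Their estimate starts from complete Cauchy data, a source confined to the fast channel, and known speeds. None of these is available here. We replace the Cauchy problem by a reciprocity identity, a standard device (see \cite{Stef} for its use in the time domain). In this identity the slow fronts see only a fixed fraction of the depth reached by the fast front. That gives stability below a known layer, and a doubling inequality at the surface. A blow-up argument then removes the need for a known layer.

\section{Proof of Theorem \ref{thm:well}}

We use the usual splitting into downgoing and upgoing waves \cite{Ursin}. Direct calculation from \eqref{modes} gives
\begin{equation}\label{eig}
Aw_i=-q_iy_i,\qquad By_i=-q_iw_i,\qquad y_i\cdot w_l=-\rho q_i\,\delta_{il}.
\end{equation}
Let $Y,W$ have columns $y_i/\sqrt{\rho q_i}$ and $w_i/\sqrt{\rho q_i}$, so that $Y^TW=-I$. Write $y=Y(d+u)$ and $w=W(d-u)$. With $\Lambda=\mathrm{diag}(q_1,q_2)$ and $\Theta=Y^{-1}Y'$, the system \eqref{pde} becomes
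\[
d_z+\Lambda d_t=Ed+Fu,\qquad u_z-\Lambda u_t=Eu+Fd,
\]
where $E=\frac12(\Theta^T-\Theta)$ and $F=-\frac12(\Theta^T+\Theta)$. Note that $|E|+|F|\le C|m'|$, that $E$ has zero diagonal, and that
\begin{equation}\label{F11}
2F_{11}=-\frac{\rho'}{\rho}+\frac{4p^2\mu'}{\rho}+\frac{a'}{2q_1^2}.
\end{equation}
This is the classical linearized PP reflectivity, up to normalization \cite{AR}.

At $z=0$, the second row of $Y$ is $-c/|c|^2$, and $|c|^2=G_0$. Using $WY^T=-I$, we find that \eqref{bc} is equivalent to
\[
d(0,t)=c\,\delta(t)+Su(0,t),\qquad S=I-2cc^T/|c|^2,
\]
and that
\begin{equation}\label{v3}
v_3(0,t)=G_0\,\delta(t)-2c\cdot u(0,t).
\end{equation}
Integration along the characteristics gives the equivalent equations
\begin{subequations}\label{int}
\begin{align}
u_i(z,t)&=-\int_z^\infty(Eu+Fd)_i\big(x,t-\tau_i(x)+\tau_i(z)\big)\,dx,\label{intu}\\
d_i(z,t)&=c_i\delta(t-\tau_i(z))+(Su)_i(0,t-\tau_i(z))\nonumber\\
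&\qquad+\int_0^z(Ed+Fu)_i\big(x,t-\tau_i(z)+\tau_i(x)\big)\,dx.\label{intd}
\end{align}
\end{subequations}
Substitute \eqref{intu} for $u(0,\cdot)$ in \eqref{intd}. The system then reads $(d,u)=k^0+\T(d,u)$, where $\T$ is linear and $k^0$ consists of the two delta functions.

Define the sideways energy
\[
J(k,z)=\int|k(z,t)|^2e^{-2\omega t}\,dt .
\]
Consider the Banach space of functions $k$ which vanish for $t<\tau_1(z)$ and are bounded and continuous in $z$ for this norm. The operator $\T$ preserves the support condition because $q_2>q_1$. A delay by $s\ge0$ multiplies $J^{1/2}$ by $e^{-\omega s}$, so the Cauchy--Schwarz inequality gives
\[
\|\T\|\le C\sup_z\int_0^\infty e^{-\omega|x-z|/C}|m'(x)|\,dx\le C\omega^{-1/2}.
\]
Fix $\omega$ so that $\|\T\|\le1/2$.

Each term of $\T k^0$ has the form $\int f(x)\delta(t-\phi(x))\,dx$, with $|f|\le C|m'|$. Since $E$ has zero diagonal, $|\phi'|$ is one of $q_2-q_1$, $2q_1$, $q_1+q_2$, $2q_2$, and each of these lies between two positive constants. So each term is the function $(f/|\phi'|)\circ\phi^{-1}$, whose $L^2$ norm is at most $C$. Hence $\T k^0$ lies in our space, and $k=(d,u)-k^0$ is uniquely given by $k=(I-\T)^{-1}\T k^0$. The assertions about $G$ follow from \eqref{v3}. \qed

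The same proof applies to the experiment in the second part of Theorem \ref{thm:stab}, with $c=(1,0)$ and $S=0$. For that experiment we normalize $G=-2\int_{-\infty}^tu_1(0,s)\,ds$.

\section{Proof of Theorem \ref{thm:stab}}

Let $h=m-\mt=(h_\rho,h_\mu,h_a)$, and define
\begin{equation}\label{H}
\begin{aligned}
H_{11}&=(q_1+\qt_1)\Big(\frac{h_\rho}2-2p^2h_\mu\Big)-\frac{(\rho+\tilde\rho)h_a}{2(q_1+\qt_1)},\\
H_{il}&=-p\big(h_\rho+2(q_i\qt_l-p^2)h_\mu\big),\qquad i\ne l,\\
H_{22}&=-(q_2+\qt_2)\Big(\frac{h_\rho}2-2p^2h_\mu\Big)+\frac{(\rho+\tilde\rho)(h_\rho-\tilde b h_\mu)}{2\mu(q_2+\qt_2)}.
\end{aligned}
\end{equation}
Write $\alpha_i\tilde\alpha_lH_{il}=M_{il}h$. The row vector $M_{il}$ is a smooth function of $p$, $m(z)$, $\mt(z)$ and the surface values. Let $z_{il}$ be the inverse function of $t_{il}$.

\begin{lemma}[Reciprocity]\label{lem:rec}
For $m,\mt\in\M_K$ and almost every $t>0$,
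\begin{equation}\label{rec}
(\Gt-G)(t)=\sum_{i,l=1}^2(M_{il}h)(z_{il}(t))+\int_0^\infty N(x,t)\,dx .
\end{equation}
Here $N(x,t)=0$ for $t<t_{11}(x)$, and $\|N(x,\cdot)\|_{L^2(0,T)}\le C(K,T)|h(x)|$ for every $T$.
\end{lemma}

The proof is given in subsection \ref{sub:rec}. The lemma shows, in particular, that $G$ on $[0,2\tau_1(z)]$ depends only on the medium above depth $z$.

We first check that the PP term sees all of $h$. Let $L$ be the $3\times3$ matrix whose rows are $M_{11}$ at $p_1,p_2,p_3$. Its $j$th row is a positive multiple of
\[
\Big(\tfrac12,\,-2p_j^2,\,-\tfrac12(\rho+\tilde\rho)\varphi(p_j^2)\Big),\qquad
\varphi(s)=\big(\sqrt{a-s}+\sqrt{\tilde a-s}\big)^{-2}.
\]
The sum of the square roots is positive, strictly decreasing and concave, so $\varphi''>0$. Hence the three points $(p_j^2,\varphi(p_j^2))$ are not collinear, and $L$ is invertible. By compactness,
\begin{equation}\label{Linv}
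\|L^{-1}\|\le C(K,p_1,p_2,p_3).
\end{equation}

Define
\[
D(z)=\|h\|_{L^2(0,z)},\qquad e(z)=\sum_{j=1}^3\|(G-\Gt)(\cdot\,;p_j)\|_{L^2(0,t_{11}(z;p_j))},
\]
with $D(z)=0$ for $z\le0$.

\begin{lemma}[Sideways estimate]\label{lem:side}
There are $C>0$ and $\theta\in(0,1)$, depending only on $K,Z$ and the $p_j$, such that for all $m,\mt\in\M_K$
\begin{equation}\label{side}
D(z)\le C\big(e(z)+D(\theta z)\big),\qquad 0<z\le Z.
\end{equation}
\end{lemma}

\begin{proof}
Take the $L^2(0,t_{11}(z))$ norm in \eqref{rec} for each $p_j$, and add. By \eqref{Linv}, the three PP terms together bound $D(z)/C$ from above.

If $(i,l)\ne(1,1)$, then $t_{il}(x)\ge t_{11}(x)+x/C$. So $t_{il}(x)\le t_{11}(z)$ forces $x/C\le C(z-x)$, that is, $x\le\theta_0z$ for a fixed $\theta_0<1$. These terms are therefore at most $CD(\theta_0z)$.

The $N$ term is at most $C\int_0^z|h|$. For any $\ell\in(0,Z)$, this is at most $C\sqrt\ell\,D(z)+C\sqrt Z\,D(z-\ell)$. Fixing $\ell$ small enough to absorb the first summand, we get
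\begin{equation}\label{side0}
D(z)\le C\big(e(z)+D(\theta_0z)+D(z-\ell)\big).
\end{equation}
Now take $\theta=\max(\theta_0,1-\ell/Z)$.
\end{proof}

Choose $n$ with $\theta^nZ\le z_0$ and apply \eqref{side} $n$ times. Since $e$ is increasing and $D(z_0)=0$, we obtain \eqref{stab}.

For the second experiment we have $c_2=0$, so only the PP term occurs in the sum in \eqref{rec}. Then \eqref{side0} holds without $D(\theta_0z)$, and finitely many steps of length $\ell$ give \eqref{stab}. \qed

\subsection{Proof of Lemma \ref{lem:rec}}\label{sub:rec}

Take Laplace transforms in $t$ at a real $\kappa>\omega$, and denote them by the same letters. By Theorem \ref{thm:well}, the transformed fields decay exponentially in $z$. They satisfy $y'=\kappa Aw$ and $w'=\kappa By$. Since $A$ and $B$ are symmetric,
\begin{equation}\label{wron}
(y\cdot\tilde w-w\cdot\tilde y)'=\kappa\big(w\cdot(A-\tilde A)\tilde w-y\cdot(B-\tilde B)\tilde y\big).
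\end{equation}
By \eqref{bc}, the bracket on the left equals $v_3-\tilde v_3=\kappa(G-\Gt)$ at $z=0$.

At any depth where $m=\mt$ we also have
\begin{equation}\label{wron2}
y\cdot\tilde w-w\cdot\tilde y=2(d\cdot\tilde u-u\cdot\tilde d).
\end{equation}
Thus the bracket equals $\kappa(G-\Gt)$ at $z=0$ in the second experiment too. Integrating \eqref{wron} gives
\[
\Gt-G=\int_0^\infty\big(w\cdot(A-\tilde A)\tilde w-y\cdot(B-\tilde B)\tilde y\big)\,dz .
\]

Insert the expansions of Theorem \ref{thm:well} and invert the transform. By \eqref{eig},
\[
w_i\cdot(A-\tilde A)\tilde w_l-y_i\cdot(B-\tilde B)\tilde y_l=(q_i+\qt_l)(w_i\cdot\tilde y_l-y_i\cdot\tilde w_l).
\]
By \eqref{modes}, the last factor is $H_{il}$; here one uses $q_1^2-\qt_1^2=h_a$ and $q_2^2-\qt_2^2=(h_\rho-\tilde bh_\mu)/\mu$. Since $t_{il}'=q_i+\qt_l$, the products of two delta functions give the sum in \eqref{rec}.

The remaining terms define $N$. Each is an entry of $A-\tilde A$ or $B-\tilde B$, times either a bounded multiple of a delayed component of $r$ or $\tilde r$, or a convolution of components of $r$ and $\tilde r$. The support and the bound for $N$ follow from Theorem \ref{thm:well}. \qed

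\section{Proof of Theorem \ref{thm:uniq}}

We may assume that $I$ is compact and does not contain $0$. It is enough to show that $m=\mt$ on some interval $[0,z_0]$ with $z_0>0$. Indeed, suppose the maximal such $z_0$ is less than $Z$. Then $t_{11}(z_0;p)=2\tau_1(z_0;p)<T$ for all $p\in I$, and Theorem \ref{thm:stab} extends the equality beyond $z_0$, which is impossible.

So we assume that $D(z)>0$ for all $z>0$, and derive a contradiction.

\subsection{The surface values}

Put $s=p^2$. By \eqref{c}, $1/G_0$ is analytic in $s$ for $s<a(0)$. It tends to infinity as $s\uparrow a(0)$, because $\gamma\to\rho\lambda/\nu>0$. Since $G_0=\Gt_0$ on an interval, we get $a(0)=\tilde a(0)$.

The value at $s=0$ is $\rho/\sqrt a$, so $\rho(0)=\tilde\rho(0)$. Finally, $q_1/G_0$ tends to $(\rho-2\mu a)^2/\rho$ as $s\uparrow a(0)$, and $\rho-2\mu a>0$. Hence $\mu(0)=\tilde\mu(0)$, and $m(0)=\mt(0)$.

\subsection{Blow-up at the surface}

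Choose $Z_1>0$ with $t_{11}(Z_1;p)\le T$ for all $p\in I$. Lemma \ref{lem:side} gives the doubling inequality $D(z)\le CD(\theta z)$ on $(0,Z_1]$. Define
\[
h_\epsilon(z)=\sqrt\epsilon\,h(\epsilon z)/D(\epsilon).
\]
By doubling, there is an $n$ such that $\|h_\epsilon\|_{L^2(0,R)}\le CR^n$ for $1\le R\le Z_1/\epsilon$.

Since $h$ is bounded, $D(\epsilon)^2=O(\epsilon)$. So the inequality $D(\epsilon/2)^2>\frac23D(\epsilon)^2$ cannot hold for all small $\epsilon$. Thus there is a sequence $\epsilon\to0$ along which
\begin{equation}\label{mass}
\|h_\epsilon\|^2_{L^2(1/2,1)}\ge1/3 .
\end{equation}
Passing to a subsequence, $h_\epsilon\to h_*$ weakly in $L^2(0,R)$ for every $R$, and $\|h_*\|_{L^2(0,R)}\le CR^n$ for $R\ge1$.

Evaluate \eqref{rec} at $t=t_{11}(\epsilon z)$ and multiply by $\sqrt\epsilon/D(\epsilon)$. Uniformly for $p\in I$, we get
\begin{equation}\label{scaled}
\sum_{i,l}M^\epsilon_{il}(p,z)\,h_\epsilon\big(\zeta^\epsilon_{il}(p,z)\big)=O(\sqrt\epsilon)\quad\text{in }L^2(0,R).
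\end{equation}
Here $\zeta^\epsilon_{il}=\epsilon^{-1}z_{il}(t_{11}(\epsilon z))\le z$, and $M_{il}^\epsilon$ is $M_{il}$ at depth $\epsilon\zeta^\epsilon_{il}$. The error bound follows from $\int_0^{\epsilon R}|h|\le\sqrt{\epsilon R}\,D(\epsilon R)$.

For the rest of this section, $\rho,\mu,a,b,\gamma,q_i$ denote surface values. The media are continuous, so $M^\epsilon_{il}$ tends uniformly to its surface value $M^0_{il}(p)$. Also
\[
\zeta^\epsilon_{il}(p,z)\to\frac{2q_1}{q_i+q_l}\,z\qquad\text{in }C^1(I\times[0,R]).
\]
Taking weak limits in \eqref{scaled}, we obtain, for each $p\in I$,
\begin{equation}\label{limit}
\sum_{i,l}M^0_{il}(p)\,h_*\Big(\frac t{q_i+q_l}\Big)=0\qquad\text{for almost every }t>0.
\end{equation}

We claim that $h_*\ne0$. Multiply \eqref{scaled} by the column $M^0_{11}(p)^T$ and integrate over $I$. The PP term becomes $(P+o(1))h_\epsilon(z)$, where $P=\int_I(M_{11}^0)^TM_{11}^0\,dp$ is positive definite by \eqref{Linv}.

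The ratio $q_1/q_2$ has a nonvanishing derivative on $I$. So, for $(i,l)\ne(1,1)$, $z\in[1/2,1]$ and small $\epsilon$, we may use $\zeta=\zeta^\epsilon_{il}(p,z)$ as the variable of integration. The corresponding term becomes
\[
\int_0^1\chi^\epsilon(z,\zeta)\,h_\epsilon(\zeta)\,d\zeta ,
\]
where the matrices $\chi^\epsilon$ are uniformly bounded and, for each $z$, converge for almost every $\zeta$. If $h_*=0$, these integrals tend to zero boundedly, and hence in $L^2(1/2,1)$. Then $h_\epsilon\to0$ in $L^2(1/2,1)$, contradicting \eqref{mass}. This proves the claim.

\subsection{The limiting equation}

We now show that \eqref{limit} forces $h_*=0$. Let $f=(f_\rho,f_\mu,f_a)$ be the Laplace transform of $h_*$. It is holomorphic in the right half plane and tends to zero at $+\infty$.

Write $q=q_1$, $\eta=q_2$ and $s=p^2$. By \eqref{c}, $(\alpha_1(0),\alpha_2(0))$ is a nonzero multiple of $(\gamma,-2\mu pq)$. Transforming \eqref{limit} and using \eqref{H}, we get, for $\mathrm{Re}\,\kappa>0$,
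\begin{equation}\label{lap}
\begin{aligned}
0={}&\gamma^2\,\big[2q^2(f_\rho-4sf_\mu)-\rho f_a\big](2\kappa q)\\
&+4\mu sq\gamma(q+\eta)\,\big[f_\rho+2(q\eta-s)f_\mu\big](\kappa(q+\eta))\\
&+4\mu^2sq^2\,\big[(s-\eta^2)f_\rho+(8s\eta^2-b^2)f_\mu\big](2\kappa\eta).
\end{aligned}
\end{equation}

Take $\arg\kappa=-\pi/4$. For $\mathrm{Im}\,s\le0$, the roots $q=\sqrt{a-s}$ and $\eta=\sqrt{b-s}$ lie in the closed first quadrant. So the three arguments of $f$ stay in the right half plane, provided $s\ne a,b$. By analytic continuation, \eqref{lap} holds for all such $s$.

Since $\lambda>0$, we have $a<b/2$. At $s=b/2$ we have $\gamma=0$ and $\eta^2=s$, while $q\ne0$ is imaginary. There \eqref{lap} reduces to $f_\mu(2\kappa\eta)=0$. So $f_\mu$ vanishes on a ray, and hence identically.

Now $s-\eta^2=-\gamma/\mu$, and we may divide \eqref{lap} by $\gamma$ to get
\begin{equation}\label{lap2}
\gamma\,[2q^2f_\rho-\rho f_a](2\kappa q)+4\mu sq(q+\eta)f_\rho(\kappa(q+\eta))=4\mu sq^2f_\rho(2\kappa\eta).
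\end{equation}
Fix $\kappa$ and let $s\uparrow b$, using $\eta$ as the variable. Then $s=b-\eta^2$ and $q=i\sqrt{b-a-\eta^2}$. The left side of \eqref{lap2} is holomorphic near $\eta=0$, and $sq^2\ne0$ there. Hence $f_\rho$ extends holomorphically to a neighborhood of the origin.

Setting $s=b/2$ in \eqref{lap2} gives
\[
f_\rho(\beta\zeta)=\frac q{q+\eta}\,f_\rho(\zeta),\qquad \beta=\frac{q+\eta}{2\eta},\qquad 0<|\beta|^2=\frac{b-a}{2b}<1 .
\]
This holds on a ray, and so near the origin. The powers of $\beta$ are distinct, so at most one Taylor coefficient of $f_\rho$ is nonzero. A monomial which tends to zero at $+\infty$ vanishes, so $f_\rho=0$.

Finally, \eqref{lap2} gives $f_a=0$. Thus $h_*=0$, which contradicts the claim of the previous subsection. \qed

\section{Proof of Theorem \ref{thm:recon}}

In this section $\tau_j^m$ and $G_j^m$ denote $\tau_1(\cdot\,;p_j)$ and $G(\cdot\,;p_j)$ for the medium $m$.

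\subsection{Local reconstruction}

The following proposition does not assume that the data comes from a medium below depth $X$.

\begin{proposition}\label{prop:local}
Let $m^0\in\M_K$, $X\ge z_0>0$ and $T>2\max_j\tau_j^{m^0}(X)$. For $j=1,2,3$, suppose $G_j^*\in H^1(0,T)$ equals $G_j^{m^0}$ on $[0,2\tau_j^{m^0}(X)]$. Then there are $\ell>0$ and a medium $m$, equal to $m^0$ on $[0,X]$, such that
\[
G_j^m=G_j^*\quad\text{on }[0,2\tau_j^m(X+\ell)],\qquad j=1,2,3 .
\]
It is the fixed point of a contraction. The step $\ell$ depends only on $K,T,z_0$, the $p_j$, an upper bound for the norms of the $G_j^*$, and a lower bound for $T-2\max_j\tau^{m^0}_j(X)$.
\end{proposition}

\begin{proof}
For $R\ge K$, let
\[
\B=\{m\in H^1(X,X+\ell):\ m(X)=m^0(X),\ \|m'\|_{L^2}\le R\}.
\]
By weak compactness, $\B$ is complete in the $L^2$ metric. Extend its elements by $m^0$ above $X$ and by a constant below $X+\ell$. Let $m^X$ be the element which is constant below $X$.

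We have $|m-m^0(X)|\le R\sqrt\ell$ below $X$. So, for small $\ell$, these media satisfy the pointwise bounds of $\M_{2K}$, and $2\tau_j^m(X+\ell)\le T$. Since $X\ge z_0$, we may also arrange that
\begin{equation}\label{window}
2\tau_1(X+\ell)<\tau_1(X)+\tau_2(X)
\end{equation}
for all $m\in\B$ and all three slownesses.

Let $L_0$ be the matrix $L$ of \eqref{Linv} at depth $X$, with both media equal to $m^0$. Define
\[
(Qm)(z)=m(z)-L_0^{-1}\Big[(G_j^*-G_j^m)\big(2\tau_j^m(z)\big)\Big]_{j=1}^3 .
\]
The fixed points of $Q$ are exactly the elements of $\B$ which fit the data. Below, $O(\cdot)$ refers to the norm of $L^2(X,X+\ell)$. Its constants may depend on $R$, but not on $\ell$.

We first show that $Q$ maps $\B$ to itself. By Lemma \ref{lem:rec}, $(Qm)(X)=m(X)$. Let $(d,u)$ and $(d^X,u^X)$ be the fields for $m$ and $m^X$. By \eqref{intu}, $u^X(X,\cdot)=0$. Applying \eqref{wron} on $[0,X]$ and then \eqref{wron2}, we get
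\[
\partial_t\big(G^m-G^{m^X}\big)=-2\sum_{i=1}^2d_i^X(X,\cdot)*u_i(X,\cdot).
\]
We evaluate this for $2\tau_1(X)<t<2\tau_1(X+\ell)$, an interval of length at most $C\ell$. By \eqref{window}, the delta function on the slow front does not contribute. By Young's inequality, the square integrable part of $d^X$ contributes $O(\sqrt\ell)$. What remains is $-2c_1u_1(X,t-\tau_1(X))$.

We compute this from \eqref{intu}. The slow front again does not contribute, and the square integrable part of $(d,u)$ contributes at most $C\int_X^{X+\ell}|m'|=O(\sqrt\ell)$. The fast front gives $c_1^2F_{11}(z)/q_1(z)$ at $t=2\tau_1(z)$. By \eqref{F11} and \eqref{H}, $2c_1^2F_{11}=-M_{11}m'$ when $M_{11}$ is formed with $\mt=m$. Hence
\[
\frac d{dz}\Big[\big(G_j^m-G_j^{m^X}\big)\big(2\tau_j^m(z)\big)\Big]_{j=1}^3=-L_0m'+O(\sqrt\ell).
\]
The terms in $m'$ cancel when we differentiate $Qm$, and we are left with
\[
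\|(Qm)'\|_{L^2}\le C_1\sum_j\big\|\partial_t\big(G_j^*-G_j^{m^X}\big)\big\|_{L^2(0,T)}+C(R)\sqrt\ell .
\]
Here $C_1$ is independent of $R$, and Theorem \ref{thm:well} bounds the sum independently of $R$. Choose $R\ge K$ larger than this bound on the first term plus one. Then $Q\B\subset\B$ for small $\ell$.

Next we show that $Q$ is a contraction. Let $m,\mt\in\B$ and $h=m-\mt$. Suppose $g\in H^1$ and that $\phi_0,\phi_1$ have derivatives bounded below by a positive constant. Differentiating along $(1-x)\phi_0+x\phi_1$ gives
\[
\|g\circ\phi_0-g\circ\phi_1\|_{L^2}\le C\|g'\|_{L^2}\|\phi_0-\phi_1\|_{L^\infty}.
\]
Also $|\tau_j^m-\tau_j^{\mt}|\le C\sqrt\ell\,\|h\|_{L^2}$ on $[X,X+\ell]$. So we may replace both $2\tau_j^m$ and $2\tau_j^{\mt}$ by $\tau_j^m+\tau_j^{\mt}$, and obtain
\[
Qm-Q\mt=h-L_0^{-1}\Big[\big(G_j^{\mt}-G_j^m\big)\big(t_{11}(z;p_j)\big)\Big]_{j=1}^3+O(\sqrt\ell\,\|h\|_{L^2}).
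\]
Apply \eqref{rec} to the bracket. The terms with $(i,l)\ne(1,1)$ vanish by \eqref{window}, because $h=0$ above $X$. The PP terms give $Lh$, with $|L-L_0|\le C\sqrt\ell$. The $N$ term is $O(\sqrt\ell\,\|h\|_{L^2})$. Therefore
\[
\|Qm-Q\mt\|_{L^2}\le C\sqrt\ell\,\|m-\mt\|_{L^2},
\]
and $Q$ is a contraction for small $\ell$.
\end{proof}

\subsection{Global reconstruction}

To prove (a), suppose $m$ has been found on $[0,X]$, where $z_0\le X\le Z$. Apply Proposition \ref{prop:local} with the measured data; the map $Q$ uses $m$ only on $[0,X]$. Since $R\ge K$, the restriction of the true medium to $[X,X+\ell]$ lies in $\B$, and it is a fixed point of $Q$. So the iterates of $Q$ converge to it. The step $\ell$ can be chosen independently of $X\in[z_0,Z]$, so finitely many steps reach $Z$.

To prove (b), choose a third slowness, with the three distinct, and set
\[
G_1^*=G_1^m,\qquad G_2^*=G_2^m,\qquad G_3^*(t)=G_3^m(t)+\max\big(0,\,t-2\tau_3^m(X)\big).
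\]
Proposition \ref{prop:local} gives a medium $\mt$ which equals $m$ on $[0,X]$ and has these responses for some time beyond $2\tau_j^m(X)$. Its third response differs from that of $m$ immediately after $2\tau_3^m(X)$. By Lemma \ref{lem:rec}, $\mt$ cannot equal $m$ on any longer interval. \qed

\section{Derivation of the model}\label{sec:model}

The equations of isotropic elasticity are
\[
\rho v_t=\mathrm{div}\,\sigma,\qquad \sigma_t=\lambda(\mathrm{div}\,v)I+\mu(\nabla v+\nabla v^T).
\]
Under the surface load $\sigma e_3=-\delta(t-px_1)e_3$, the fields depend only on $z=x_3$ and $t-px_1$, and $v_2=0$. So $\partial_{x_1}$ acts as $-p\,\partial_t$, and
\begin{align*}
\partial_zv_1&=\partial_t(\sigma_{13}/\mu+pv_3),&\partial_z\sigma_{33}&=\partial_t(p\sigma_{13}+\rho v_3),\\
\partial_z\sigma_{13}&=\partial_t(\rho v_1+p\sigma_{11}),&\partial_zv_3&=\partial_t(p\lambda v_1+\sigma_{33})/\nu .
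\end{align*}
Substituting $\sigma_{11}=(\lambda/\nu)\sigma_{33}-(\nu-\lambda^2/\nu)pv_1$ gives \eqref{pde}.

Two standard experiments produce the data $G$. If $V(x_1,x_2,t)$ is the vertical surface displacement due to a vertical point impulse, then
\[
G(t;p)=\iint V(x_1,x_2,t+px_1)\,dx_1\,dx_2 .
\]
For precritical $p$ and bounded $t$, the integrand has bounded support. So Theorem \ref{thm:uniq} shows that one vertical point source, recorded on the vertical component, determines the medium.

Now suppose water of density $\rho_w$ and sound speed $c_w$ fills $z<0$, and let $p<1/c_w$. At the sea floor $\sigma_{13}=0$, while $\sigma_{33}$ and $v_3$ are continuous. Hence the pressure reflection response has Laplace transform
\[
\frac{1-\xi\kappa\hat G}{1+\xi\kappa\hat G},\qquad \xi=\frac{\rho_w}{\sqrt{c_w^{-2}-p^2}} .
\]
This relation is a Volterra equation of the second kind in either direction. So the pressure response and $G$ determine each other on every interval $[0,T]$.

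\end{document}
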